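# Time-optimal preparation of Heisenberg-limited multi-mode bosonic states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate of $N$ atoms in a lattice of $L$ sites can sense a gravitational tilt with a quantum Fisher information (QFI) of at most $N^2(L-1)^2$, the Heisenberg limit (HL). Monte-Carlo optimization of Bose-Hubbard controls was recently shown to give the intermediate scaling $N^2L+NL^2$, provided that the random controls produce Haar-random states. Here we determine what any control of the same Hamiltonian can achieve, with the same initial state and parameter ranges. We give a closed-form sequence, independent of $N$, that reaches the HL exactly in a time $L/2+\mathcal O(L^{1/3})$, in units of the inverse maximal hopping rate. It rests on an exact, compactly supported wave packet that travels at nearly the maximal group velocity. We prove that every sequence needs a time $L/2+\Omega(L^{1/3})$, however strong the interactions. More generally, the largest QFI available after a long time $T$ is $N^2\min\{L-1,\,2T-\Theta(T^{1/3})\}^2$. We also show, with no Haar assumption, that a single random pulse applied before the cloud expands gives the scaling $N^2L^2$, even when the hopping is uniform.

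## I. Introduction

Entangled atoms in Bose-Einstein condensates (BECs) allow interferometry beyond the standard quantum limit [1]. In a lattice, the sensitivity to a force also grows with the distance spanned by the atoms. The best probe is a superposition of all atoms in the first site and all atoms in the last, with QFI $N^2(L-1)^2$ [2]. The question is how to prepare it, and how long this takes.

Shao, Dalvit, Cincio and Hebbe Madhusudhana [3] approached this problem by sampling random Bose-Hubbard controls. They showed that a Haar-typical state has a QFI of order $N^2L+NL^2$ and observed this scaling numerically. They reached the HL by numerical optimal control for $N=L=4$ and left large systems open. Random states and random dynamics are also known to give Heisenberg scaling in the particle number in other settings [4,5].

A deterministic route can be assembled from known parts. A nonlinear phase shift creates a two-mode GHZ state [6], and perfect state transfer can carry one of the modes along a chain [7]. A related scheme for a few bound particles appears in Ref. [8]. With hopping rates at most 1, consecutive swaps take a time of about $\pi L/2$. The best static chain takes about $\pi L/4$ [9], and heralding improves this only by a relative amount $\mathcal O(L^{-2})$ [10].

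Times close to $L/2$ have been obtained for *approximate* transfer, using wave packets of width $L^{1/3}$ [11], tuned end bonds [12] or numerical control [13]. For a GHZ state the distinction matters, since a fidelity $1-\epsilon$ per atom becomes $(1-\epsilon)^N$ for the moving branch. Time-optimal exact transfer with bounded time-dependent couplings has been studied for three- and four-site chains [14].

Lower bounds on the preparation time of metrological states are known for spin systems, where they fix scaling exponents [15]. They assume bounded local terms, whereas the Bose-Hubbard terms grow with $N$. For bosons it is known that particles are transported at a finite speed [16].

Here we obtain three results in the control model of Ref. [3].

1. An explicit sequence reaches the HL exactly, for all $N$ and $L$, in a time $L/2+\mathcal O(L^{1/3})$.
2. A speed limit shows that both the coefficient $1/2$ and the exponent $1/3$ are optimal. It also fixes the best QFI at shorter times.
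3. Monte-Carlo sampling reaches the scaling $N^2L^2$ if the random pulse acts before the atoms spread.

All results are analytical. The proofs are completed in the Supplementary Information.

## II. System and problem setup

We consider $N$ bosons on $L\ge3$ sites, with

$$
H(t)=\sum_{j=1}^{L-1}J_j(t)\big(\hat a_j^\dagger\hat a_{j+1}+\text{h.c.}\big)+\sum_{j=1}^L\big[U_j(t)\,\hat n_j(\hat n_j-1)+\Delta_j(t)\,\hat n_j\big]. \tag{1}
$$

A control sequence is *admissible* if it is piecewise continuous, with $J_j\in[0,1]$ and $U_j,\Delta_j\in[-1,1]$. The initial state is $|N0\ldots0\rangle$. These are the Hamiltonian, ranges and initial state of Ref. [3]. As there, the unknown tilt is neglected during preparation.

Write $D=L-1$. The tilt acts as $e^{-i\phi\hat X}$, and the QFI of the prepared state is

$$
F=4\,\mathrm{Var}(\hat X),\qquad \hat X=\sum_j (j-1)\,\hat n_j . \tag{2}
$$

Its maximum $F_{\rm HL}=N^2D^2$ is attained by

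$$
|\psi_{\rm GHZ}\rangle=\big(|N0\ldots0\rangle+e^{i\chi}|0\ldots0N\rangle\big)/\sqrt2 \tag{3}
$$

for any phase $\chi$. Let $F_{\max}(T)$ be the supremum of $F$ over admissible sequences of duration $T$. Let $T_{\rm HL}$ be the infimum of the durations for which $F=F_{\rm HL}$ is reachable.

## III. Scaling of the QFI with the preparation time

Our main result determines both quantities, uniformly in $N$.

**Theorem 1.** *For all $N\ge1$, $L\ge3$ and $T\ge0$,*

$$
\min\{D,\;2T-5.3\,T^{1/3}-7\}\;\le\;\frac{\sqrt{F_{\max}(T)}}{N}\;\le\;\min\{D,\;2T-0.2\,T^{1/3}+2\}, \tag{4}
$$

$$
\frac D2+0.07\,D^{1/3}-2\;\le\;T_{\rm HL}\;\le\;\frac D2+2.1\,D^{1/3}+3. \tag{5}
$$

*The upper bound in Eq. (4) and the lower bound in Eq. (5) require only $|J_j|\le1$. They hold for arbitrarily large $U_j$ and $\Delta_j$.*

The exponent $1/3$ has a simple interpretation. An atom moves at the maximal speed 2 only if its quasi-momentum is sharp. A packet of width $w$ is slower by an amount of order $w^{-2}$, and forming it costs a time of order $w$. The total delay $w+L/w^2$ is smallest at $w\sim L^{1/3}$. Theorem 1 says that interactions and entanglement cannot remove this delay, and that an exact final state costs no more than this order.

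The speed limit is proved in Sec. S2. We now describe the sequence that attains the other two inequalities.

## IV. A control sequence that reaches the Heisenberg limit

Parameters that are not mentioned are set to zero.

The first stage is the nonlinear interferometer of Ref. [6], applied to sites 1 and 2. Let $B$ be the evolution under $J_1=1$ for a time $\pi/4$, and let $P=(-1)^{\hat n_2}$. Setting $U_2=\Delta_2=1$ for a time $\pi/2$ gives

$$
e^{-i\pi\hat n_2^2/2}=e^{-i\pi/4}(1+iP)/\sqrt2 ,
$$

as one checks on even and odd $n_2$. Since $P$ reverses the sign of the hopping, $BPB=P$. Also $B^2|N,0\rangle=(-i)^N|0,N\rangle$. Therefore

$$
B\,e^{-i\pi\hat n_2^2/2}B\,|N,0\rangle=e^{-i\pi/4}\big(i|N,0\rangle+(-i)^N|0,N\rangle\big)/\sqrt2. \tag{6}
$$

This stage takes a time $\pi$ for every $N$.

The second stage carries site 2 to site $L$. Choose an integer $w\ge4$ and set

$$
k=\frac\pi w,\qquad v=\frac{\sin 2k}{k},\qquad s(t)=3-w+vt .
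$$

For $j\in\mathbb Z$ define the moving profile

$$
f_j(t)=\begin{cases}\sin^2 k(j-s), & 0<j-s<w,\\ 0,&\text{otherwise.}\end{cases} \tag{7}
$$

The parts of the profile beyond sites 2 and $L$ are assigned to those sites:

$$
b_2=\Big(\sum_{j\le2}f_j^2\Big)^{1/2},\qquad b_L=\Big(\sum_{j\ge L}f_j^2\Big)^{1/2},\qquad b_j=f_j\quad(2<j<L).
$$

Let $\delta=s-\lfloor s\rfloor$. For $2\le j\le L-1$ the hopping rates are

$$
J_j(t)=\frac{f_jf_{j+1}-\sin^2(k\delta)\,\sin^2\!\big(k(1-\delta)\big)}{b_jb_{j+1}}\quad\text{if }f_jf_{j+1}>0, \tag{8}
$$

and $J_j=0$ otherwise.

**Lemma 1.** *The rates in Eq. (8) are continuous and lie in $[0,1]$. After a time*

$$
T_w=(D-3+w)/v \tag{9}
$$

*they map $\hat a_1^\dagger\mapsto\hat a_1^\dagger$ and $\hat a_2^\dagger\mapsto(-i)^{L-2}\hat a_L^\dagger$ exactly.*

The proof is in Sec. S1. A constant plus a cosine travels rigidly on a uniform chain, and the subtracted term in Eq. (8) isolates one period of this wave. The key point is that isolating it only requires *lowering* the hopping rates. The profile has the shape of the compactons of nonlinear wave equations [17], although here the dynamics is linear. The treatment of the end sites is in the spirit of shaped photon emission and capture [18].

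> **Algorithm 1: Heisenberg-limited state preparation**
>
> *Initialization*
> 1. Prepare $|N0\ldots0\rangle$ and set $w=\lceil3D^{1/3}\rceil$.
>
> *Entangling stage*
>
> 2. Apply $J_1=1$ for a time $\pi/4$.
> 3. Apply $U_2=\Delta_2=1$ for a time $\pi/2$.
> 4. Apply $J_1=1$ for a time $\pi/4$.
>
> *Transport stage*
>
> 5. Apply Eq. (8) for a time $T_w$.
>
> *Output:* the state of Eq. (3), with $F=F_{\rm HL}$.

Since $v=2-\mathcal O(w^{-2})$, the total time $\pi+T_w$ is $D/2+\mathcal O(D^{1/3})$. The constants in Theorem 1 are derived in Sec. S1.

For $L=100$ and $w=11$, Eq. (9) gives $T_w\approx56.5$. On the same 99 sites the best static chain needs $\frac\pi4\sqrt{99^2-1}\approx77.8$ [9], and swaps need $153.9$. For short lattices, such as $L=10$, the static chain is slightly faster than Eq. (8).

## V. Monte-Carlo sampling with Heisenberg scaling

For large $N$ and $L$, states with Heisenberg scaling have vanishing Haar measure [3]. This rules out samplers whose output is Haar distributed, but leaves room for other random controls.

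We use one *random pulse*: the hopping is switched off for a time $\pi$, and all $U_j$ and $\Delta_j$ are drawn independently and uniformly from $[-1,1]$. This is a single on-site layer of the algorithm in Ref. [3]. The evolution before and after the pulse is non-interacting.

Suppose that all atoms occupy the orbital $\varphi$ before the pulse, and let $p_j=|\varphi_j|^2$. Let $V$ be the single-particle evolution after the pulse, and put $M=V^\dagger xV$ with $x=\mathrm{diag}(0,\ldots,D)$. We show in Sec. S3 that the mean QFI is exactly

$$
\mathbb E F=4\,\mathrm{Var}\Big(\sum_jM_{jj}\hat n_j\Big)+4\sum_{j\ne l}|M_{jl}|^2\Big[N^2p_jp_l(1-\kappa_{jl})+Np_j(1-p_l)\Big]. \tag{10}
$$

Here $\kappa_{jl}$ is the probability that two independent samples of $N-1$ atoms from the distribution $p$ have the same occupations $(n_j,n_l)$. Equation (10) implies

$$
\mathbb EF\le N^2D^2\sum_jp_j^2+ND^2. \tag{11}
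$$

If the cloud fills the lattice uniformly at the time of the pulse, the right side is the intermediate scaling. This suggests applying the pulse while the cloud is still small. We consider two such sequences.

- **Sequence A** is Algorithm 1 with step 3 replaced by the random pulse.
- **Sequence B** uses only uniform hopping. It applies $J_j=1$ on all bonds for a time 1, then the random pulse, then $J_j=1$ on all bonds for a time $0.45L$.

**Theorem 2.** *Let $N\ge2$. There are absolute constants $L_0$ and $C$ such that the following hold.*

*(i) For sequence A and all $L\ge3$, $\;\mathbb EF\ge\frac7{16}F_{\rm HL}$. The best of $\nu$ samples has $F\ge F_{\rm HL}/4$ with probability at least $1-(3/4)^\nu$.*

*(ii) For sequence B and all $L\ge L_0$, $\;\mathbb EF\ge F_{\rm HL}/200$.*

*(iii) In both cases $\mathbb E|F-\mathbb EF|\le CN^{-1/4}F_{\rm HL}$.*

For large $N$, a single sample therefore has Heisenberg scaling with probability close to one. The QFI of a sample can be evaluated in $\mathcal O(L^4)$ elementary operations, given $\varphi$ and $M$, without propagating a many-body state.

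Part (i) carries the known two-mode plateau $F\approx N^2/2$ of one-axis twisting [19] to the full lattice. In part (ii) the pulse puts the relative phases of a few sites into a broad superposition. These phases set the center-of-mass velocity, and free expansion converts them into a spread of $\hat X$ of order $NL$.

## VI. Experimental considerations

Algorithm 1 needs the site-resolved controls proposed in Ref. [3], and only repulsive interactions. Its controls do not depend on $N$, so the atom number need not be known during preparation.

For $L=10$ and $w=5$ the total time is about $10.4$. With the time unit of 10 ms used in Ref. [3], this is about 100 ms, roughly half the longest duration considered there. The Haar mean computed in Ref. [3] is just below $ND(N+L)/3$. The gain in QFI is thus at least $3ND/(N+L)$, which equals 18 for $N=20$ and $L=10$.

Admissible controls also suffice for the readout, through an echo [20]. Let $W$ be the preparation unitary and let $\Pi=e^{i\pi\hat X}$, which reverses the sign of every $J_j$. Running the sequence backwards with $U_j,\Delta_j\to-U_j,-\Delta_j$ implements $\Pi W^\dagger\Pi$. After phase acquisition and this echo, all atoms are found in site 1 with probability

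$$
\big|\langle\psi_{\rm GHZ}|e^{-i(\phi-\pi)\hat X}|\psi_{\rm GHZ}\rangle\big|^2=\cos^2\big[ND(\phi-\pi)/2\big].
$$

Away from the fringe extrema, this binary measurement has Fisher information $N^2D^2$.

The mean QFI of sequence A tolerates errors in the transport. Suppose that step 5 is replaced by any non-interacting evolution with $J_1=0$, which takes an atom from site 2 to a mean distance $d$ from site 1. Then $\mathbb EF\ge\frac7{16}N^2d^2$ (Sec. S3), so the relative effect of such errors on this bound does not grow with $N$.

Like Ref. [3], we assume unitary dynamics. The state of Eq. (3) loses its coherence when one atom is lost, which will limit the usable $N$ in practice.

## VII. Conclusion

Bounded Bose-Hubbard controls reach the Heisenberg limit exactly for every atom number and lattice size, and the minimal time is $L/2+\Theta(L^{1/3})$. Random controls reach the same scaling of the QFI when they act before the cloud expands. Lemma 1 also applies to a single excitation in a spin chain, where it gives perfect state transfer asymptotically at the maximal group velocity.

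We have not determined the coefficient of $L^{1/3}$, and the constants in Theorem 2 are not optimized. The optimal sequence in the presence of atom loss remains open.

---

# Supplementary Information

## S1. Exact transport and the duration of Algorithm 1

**Proof of Lemma 1.** Let $g_j=\sin^2k(j-s)$ for all $j\in\mathbb Z$, without truncation. Then

$$
\dot g_j=-\sin 2k\,\sin 2k(j-s)=g_{j-1}-g_{j+1}. \tag{S1}
$$

Consider a time at which $s$ is not an integer, which excludes finitely many times. Put $m=\lfloor s\rfloor$. Then $f_j=g_j>0$ for $m+1\le j\le m+w$, and $f_j=0$ otherwise. By periodicity, the term subtracted in Eq. (8) is

$$
c=g_mg_{m+1}=g_{m+w}g_{m+w+1}.
$$

Define $C_j=g_jg_{j+1}-c$ for $m\le j\le m+w$, and $C_j=0$ otherwise. Since $C_m=C_{m+w}=0$, Eq. (8) gives $J_jb_jb_{j+1}=C_j$ for all $2\le j\le L-1$.

*Range of the rates.* For $m+1\le j\le m+w-1$, the number $y=j-s$ satisfies

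$$
y\in[1-\delta,\;w-(1-\delta)],\qquad y+1\in[\delta,\;w-\delta].
$$

Hence $\sin ky\ge\sin k(1-\delta)$ and $\sin k(y+1)\ge\sin k\delta$. It follows that

$$
0\le C_j\le f_jf_{j+1}\le b_jb_{j+1},
$$

so $0\le J_j\le1$.

*Continuity.* The only times to check are those at which a bond enters or leaves the packet. On the front bond, $c/(f_jf_{j+1})=\sin^2k(1-\delta)/\sin^2k(1+\delta)$, which tends to 1 as $\delta\to0$. On the rear bond the ratio is $\sin^2k\delta/\sin^2k(2-\delta)$, which tends to 1 as $\delta\to1$. In both cases $J_j\le1-c/(f_jf_{j+1})\to0$.

*Equation of motion.* Multiplying Eq. (S1) by $g_j$ gives

$$
f_j\dot f_j=C_{j-1}-C_j
$$

for $m+1\le j\le m+w$. For all other $j$ both sides vanish. Summing over $j\le2$ and over $j\ge L$ gives $b_2\dot b_2=-C_2$ and $b_L\dot b_L=C_{L-1}$. Dividing by $b_j$, we obtain

$$
\dot b_j=J_{j-1}b_{j-1}-J_jb_{j+1}\qquad(2\le j\le L), \tag{S2}
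$$

where the terms containing $J_1$ or $J_L$ are absent. If $b_j=0$, then $b_j$ vanishes at nearby times and both adjacent rates are zero, so Eq. (S2) still holds.

By Eq. (S2), the continuous function $\psi_j=(-i)^jb_j$ solves the single-particle Schrödinger equation

$$
i\dot\psi_j=J_{j-1}\psi_{j-1}+J_j\psi_{j+1}.
$$

At $t=0$ we have $s=3-w$, and only $b_2$ is nonzero. At $t=T_w$ we have $s=L-1$, and only $b_L$ is nonzero. The Hamiltonian is quadratic, so the creation operators follow the single-particle evolution. Site 1 is decoupled throughout. ∎

**Upper bound in Eq. (5).** For $0<y\le\pi/2$ we have $y/\sin y\le1+y^2/4$. Indeed, $(y/\sin y-1)/y^2$ has nonnegative Taylor coefficients and is below $1/4$ at $y=\pi/2$. Taking $y=2\pi/w$ gives $1/v\le\frac12(1+\pi^2/w^2)$, so

$$
T_w\le\frac D2+\frac{w-3}2+\frac{\pi^2D}{2w^2}+\frac{\pi^2(w-3)}{2w^2}.
$$

For $D\ge2$, the choice $w=\lceil3D^{1/3}\rceil$ is at least 4. Using $(w-3)/w^2\le1/12$,

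$$
\pi+T_w\le\frac D2+\Big(\frac32+\frac{\pi^2}{18}\Big)D^{1/3}+\pi-1+\frac{\pi^2}{24}\le\frac D2+2.1D^{1/3}+3. \tag{S3}
$$

**Lower bound in Eq. (4).** Let $D'=\min\{D,\lfloor2T-5.3T^{1/3}-6\rfloor\}$. If $D'\le0$ there is nothing to prove. Otherwise run Algorithm 1 on the first $D'+1$ sites, omitting step 5 if $D'=1$. Since $D'\le2T$ and $2.1\cdot2^{1/3}<2.65$, the right side of Eq. (S3), evaluated at $D'$, is at most $T$. Setting $H=0$ for the remaining time gives $F=N^2D'^2$. ∎

## S2. Derivation of the speed limit

Here we assume only that $|J_j|\le1$. Label sites by $x=j-1$, and let $p_x(t)=\langle\hat n_x\rangle/N$ be the normalized density. Averages over $p$ are written $\langle\cdot\rangle_p$.

For any real $\bar x$, the Cauchy-Schwarz inequality in the number basis gives

$$
(\hat X-N\bar x)^2=\Big(\sum_x(x-\bar x)\hat n_x\Big)^2\le N\sum_x(x-\bar x)^2\hat n_x .
$$

Therefore

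$$
F\le4N^2\,\mathrm{Var}_p(x). \tag{S4}
$$

We control this variance through $G(\lambda,t)=\ln\langle e^{\lambda x}\rangle_p$. Bounding the current by the density, as in Ref. [16], yields a light cone. To find the delay behind that cone, we combine the current bound with an uncertainty relation.

### A. A closed differential inequality

**Lemma 2.** *For $\lambda\ge0$,*

$$
\partial_tG\le4\sinh\frac\lambda2-\frac{\lambda}{1+4\,\partial_\lambda^2G}. \tag{S5}
$$

*At jumps of the controls this holds for both one-sided derivatives.*

**Proof.** The on-site terms commute with every $\hat n_x$. Hence $\dot p_x=I_{x-1}-I_x$, where the current from $x$ to $x+1$ obeys

$$
|I_x|\le\frac2N\big|\langle\hat a_x^\dagger\hat a_{x+1}\rangle\big|\le2\sqrt{p_xp_{x+1}}.
$$

Let $q_x=p_xe^{\lambda x-G}$. This is a probability distribution with variance $\sigma^2=\partial_\lambda^2G$. Then

$$
\partial_tG=e^{-G}(e^\lambda-1)\sum_xe^{\lambda x}I_x\le4R\sinh\frac\lambda2,\qquad R=\sum_x\sqrt{q_xq_{x+1}}.
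$$

We bound $R$ by the number-phase uncertainty relation [21], whose short proof we include. Let $\xi=\sqrt q\in\ell^2(\mathbb Z)$, let $S$ be the right shift, and let $\bar x$ be the mean of $q$. Since $[x,S-S^\dagger]=S+S^\dagger$,

$$
R=\big\langle(x-\bar x)\xi,\,(S-S^\dagger)\xi\big\rangle\le\sigma\,\|(S-S^\dagger)\xi\|.
$$

Moreover,

$$
\|(S-S^\dagger)\xi\|^2=4-\|(S+S^\dagger)\xi\|^2\le4-4R^2 .
$$

Thus $R^2\le1-1/(1+4\sigma^2)$, which implies $R\le1-1/[2(1+4\sigma^2)]$. Using $2\sinh(\lambda/2)\ge\lambda$ gives Eq. (S5). ∎

### B. Bound on the generating function

Let $\theta=t+1$, $\;\alpha=\frac98(\theta^{1/3}-1)$ and $\beta=\frac38\theta^{2/3}-\frac14$. Note that $\beta\ge1/8$.

**Lemma 3.** *For all $\lambda,t\ge0$,*

$$
G(\lambda,t)\le\bar G(\lambda,t):=4t\sinh\frac\lambda2-\alpha\lambda+\frac{\beta\lambda^2}2. \tag{S6}
$$

**Proof.** We first show that, for $\lambda>0$,

$$
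\partial_t\bar G>4\sinh\frac\lambda2-\frac\lambda{1+4\,\partial_\lambda^2\bar G}. \tag{S7}
$$

Put $z=\lambda\theta^{1/3}$. Differentiation gives

$$
\partial_t\bar G-4\sinh\frac\lambda2=\lambda\,\theta^{-2/3}\,\frac{z-3}8 ,
$$

$$
1+4\,\partial_\lambda^2\bar G=\frac32\theta^{2/3}+4t\sinh\frac\lambda2\le\theta^{2/3}\Big(\frac32+4\sinh\frac z2\Big).
$$

The last step uses $t\le\theta$ and $\theta^{1/3}\sinh(\lambda/2)\le\sinh(z/2)$, which follows from convexity. Equation (S7) therefore holds if

$$
(3-z)\Big(\frac32+4\sinh\frac z2\Big)<8 .
$$

There are three cases.

- For $z\ge3$ the left side is not positive.
- For $2\le z\le3$, convexity gives $4\sinh(z/2)\le3z$. The left side is then at most $(3-z)(1.5+3z)\le7.5$.
- For $0\le z\le2$, convexity gives $4\sinh(z/2)\le2.36z$. The resulting quadratic is at most $8.58^2/9.44<7.8$.

Now suppose that $G-\bar G$ is positive somewhere on $\{\lambda\ge0,\ 0\le t\le T\}$. It vanishes at $\lambda=0$. It is nonpositive at $t=0$, where $G=0$. It tends to $-\infty$ uniformly as $\lambda\to\infty$, because $G\le\lambda D$ and $\beta\ge1/8$. It therefore attains a positive maximum at a point with $\lambda>0$ and $t>0$.

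At that point $0\le\partial_\lambda^2G\le\partial_\lambda^2\bar G$, and the left time derivative satisfies $\partial_tG\ge\partial_t\bar G$. The right side of Eq. (S5) increases with $\partial_\lambda^2G$. Equations (S5) and (S7) then give $\partial_tG<\partial_t\bar G$, a contradiction. ∎

### C. Bound on the variance

**Lemma 4.** *Let $x\ge0$ be a random variable and let $\lambda>0$. If $\ell\ge1/\lambda$ and $\langle e^{\lambda(x-\ell)}\rangle\le1/2$, then $4\,\mathrm{Var}(x)\le\ell^2+2/\lambda^2$.*

**Proof.** Put $r=\ell-1/\lambda\ge0$ and $u=\max(x-r,0)$. Pointwise,

$$
u\le\frac{e^{\lambda(x-r)}}{e\lambda},\qquad u^2\le\frac{4e^{\lambda(x-r)}}{(e\lambda)^2},\qquad x(x-r)\le ru+u^2 .
$$

Since $\langle e^{\lambda(x-r)}\rangle\le e/2$, we get $\langle u\rangle\le1/(2\lambda)$ and $\langle u^2\rangle\le2/(e\lambda^2)$. Hence

$$
4\,\mathrm{Var}(x)\le\langle(2x-r)^2\rangle\le r^2+\frac{2r}\lambda+\frac8{e\lambda^2}=\ell^2+\frac{8/e-1}{\lambda^2},
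$$

and $8/e-1<2$. ∎

### D. Completion of the proof of Theorem 1

Take $\theta=T+1$ and $\lambda=\frac43\theta^{-1/3}$. For $0<y\le2/3$ we have $(\sinh y)/y\le1+1.03\,y^2/6$. Lemma 3 then gives

$$
\frac{G(\lambda,T)+\ln2}{\lambda}\le2T+\frac98+\big(0.153-1.125+0.25+0.52\big)\theta^{1/3}\le2T+\frac98-\frac{\theta^{1/3}}5=:\ell .
$$

The four numbers in parentheses come from the hyperbolic sine, $\alpha$, $\beta$ and $\ln2$, in that order. Thus $\langle e^{\lambda(x-\ell)}\rangle_p\le1/2$. Since $\theta^{1/3}\le\theta$, we also have $\ell\ge0.9\,\theta\ge1/\lambda$.

Equation (S4) and Lemma 4 now yield

$$
\frac{\sqrt F}N\le\sqrt{\ell^2+\frac2{\lambda^2}}\le\ell+\frac1{\lambda^2\ell}\le\ell+\frac58\le2T-\frac{T^{1/3}}5+2 .
$$

Together with $F\le F_{\rm HL}$, this is the upper bound in Eq. (4).

If $F=F_{\rm HL}$, it follows that $T\ge D/2-1+T^{1/3}/10$. In particular $T+1\ge D/2$, so $T^{1/3}\ge(D/2)^{1/3}-1$. Substituting gives the lower bound in Eq. (5). ∎

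## S3. Statistics of the QFI after a random pulse

### A. Mean of the QFI

Let $|\Psi_N\rangle$ be the $N$-atom state just after the pulse. Its number-basis amplitudes are

$$
\sqrt{N!}\,\prod_j\frac{\varphi_j^{n_j}}{\sqrt{n_j!}}\;e^{-i\pi[\Delta_jn_j+U_jn_j(n_j-1)]}.
$$

Comparing amplitudes gives

$$
\hat a_j|\Psi_N\rangle=\sqrt N\,\varphi_j\,e^{-i\pi\Delta_j}e^{-2\pi iU_j\hat n_j}|\Psi_{N-1}\rangle. \tag{S8}
$$

Let $\rho_1$ and $\rho_2$ be the one- and two-atom density matrices of $|\Psi_N\rangle$, with unit trace. Up to normalization, an entry of $\rho_r$ is the expectation of $r$ creation and $r$ annihilation operators. Let their sites be $j_1,\ldots,j_{2r}$, and let $\mu\in\mathbb Z^L$ be the net change of occupations that they produce. By Eq. (S8) and the multinomial theorem, the entry equals an explicit phase factor times

$$
|\varphi_{j_1}\cdots\varphi_{j_{2r}}|\;\Phi_\mu^{\,N-r},\qquad \Phi_\mu=\sum_jp_je^{2\pi iU_j\mu_j}. \tag{S9}
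$$

For a nonzero integer $m$ we have $\mathbb E\,e^{2\pi iU_jm}=0$. Therefore $\mathbb E|\Phi_\mu|^{2n}$ is the probability that two independent samples of $n$ atoms from $p$ have equal occupations at every site with $\mu_j\ne0$. In particular,

$$
\mathbb E\,|\langle\hat a_j^\dagger\hat a_l\rangle|^2=N^2p_jp_l\,\kappa_{jl}\qquad(j\ne l).
$$

Since $|\Phi_\mu|\le1$, the number $\kappa_{jl}$ does not increase with $N$. Its value at $N=2$ gives, for all $N\ge2$,

$$
\kappa_{jl}\le p_j^2+p_l^2+(1-p_j-p_l)^2. \tag{S10}
$$

The final QFI is $4\,\mathrm{Var}(\hat A)$ in the state $|\Psi_N\rangle$, where $\hat A=\sum_{jl}M_{jl}\hat a_j^\dagger\hat a_l$. Let $\hat A_0=\sum_jM_{jj}\hat n_j$. The phases $\pi\Delta_j$ are independent and uniform on the circle. Averaging over them removes every product of terms with a nonzero net change of occupations. Hence

$$
\mathbb E\langle\hat A^2\rangle=\langle\hat A_0^2\rangle+\sum_{j\ne l}|M_{jl}|^2\langle\hat n_j(\hat n_l+1)\rangle,
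$$

$$
\mathbb E\big[\langle\hat A\rangle^2\big]=\langle\hat A_0\rangle^2+\sum_{j\ne l}|M_{jl}|^2N^2p_jp_l\kappa_{jl}.
$$

Inserting $\langle\hat n_j(\hat n_l+1)\rangle=N(N-1)p_jp_l+Np_j$ proves Eq. (10). Every term in that equation is nonnegative.

Replacing $M$ by $M-D/2$ does not change $F$ and makes $\|M\|=D/2$. Equation (11) then follows from

$$
\sum_l|M_{jl}|^2\le\frac{D^2}4,\qquad p_jp_l\le\frac{p_j^2+p_l^2}2,\qquad \mathrm{Var}(\hat A_0)\le N\sum_jp_jM_{jj}^2 .
$$

### B. Proof of Theorem 2(i)

In sequence A, $p_1=p_2=1/2$. Evolved backwards through the transport stage, $x$ has the block $\mathrm{diag}(0,D)$ on sites 1 and 2. Conjugating by the balanced beam splitter gives $|M_{12}|=D/2$.

The standard bound $\binom{2n}n4^{-n}\le(3n+1)^{-1/2}$ gives, for $N\ge2$,

$$
\kappa_{12}=\binom{2N-2}{N-1}4^{-(N-1)}\le\frac1{\sqrt{2N}} .
$$

Keeping only the terms $(1,2)$ and $(2,1)$ in Eq. (10),

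$$
\mathbb EF\ge\frac{N^2D^2}2\Big(1+\frac1N-\frac1{\sqrt{2N}}\Big)\ge\frac7{16}N^2D^2 .
$$

The last step uses $y^2-y/\sqrt2\ge-1/8$. For the imperfect transport of Sec. VI the block is $\mathrm{diag}(0,d)$, and the same argument applies with $d$ in place of $D$.

Let $Q=\Pr(F\ge F_{\rm HL}/4)$. Since $F\le F_{\rm HL}$, we have $7/16\le Q+(1-Q)/4$. Thus $Q\ge1/4$, which gives the claim for $\nu$ independent samples. ∎

### C. Proof of Theorem 2(ii)

Let $S$ now be the right shift on the finite chain, and let $h=S+S^\dagger$. Put $\Gamma(t)=e^{-iht}$ and $M(t)=\Gamma^\dagger x\,\Gamma$. Direct computation gives

$$
i[h,x]=i(S^\dagger-S),\qquad i\big[h,i[h,x]\big]=2\big(|1\rangle\langle1|-|L\rangle\langle L|\big).
$$

Neither $x$ nor $i[h,x]$ connects sites 1 and 3. Integrating twice in time,

$$
M_{13}(t)=2\int_0^t(t-t')\big[\Gamma_{11}^*\Gamma_{13}-\Gamma_{L1}^*\Gamma_{L3}\big](t')\,dt'. \tag{S11}
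$$

The propagator of the infinite chain is $\gamma_n=(-i)^n\mathcal J_n(2t)$, where $\mathcal J_n$ is a Bessel function. The method of images gives

$$
\Gamma_{jl}=\sum_{m\in\mathbb Z}\big[\gamma_{j-l+2m(L+1)}-\gamma_{j+l+2m(L+1)}\big].
$$

Cauchy's estimate for the Bessel generating function gives $|\gamma_n|\le e^{2t\sinh\lambda-\lambda|n|}$ for every $\lambda>0$. For $\lambda=1/2$ and $t\le0.45L$, this is at most $e^{0.47L-|n|/2}$. The terms with $|n|\ge L-3$ therefore sum to $\mathcal O(e^{-0.03L})$. Up to errors of this size, $\Gamma_{L1}$ and $\Gamma_{L3}$ vanish, and

$$
\Gamma_{1j}(t)=\Gamma_{j1}(t)=(-i)^{j-1}\,\frac{j\,\mathcal J_j(2t)}t\qquad(j=1,3).
$$

Set $t=0.45L$ in Eq. (S11) and let $L\to\infty$. By dominated convergence,

$$
\frac{M_{13}(t)}t\longrightarrow-12\int_0^\infty\frac{\mathcal J_1(z)\mathcal J_3(z)}{z^2}\,dz=-\frac{16}{15\pi}.
$$

The integral is of Weber-Schafheitlin type and equals $4/(45\pi)$ [22].

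The orbital before the pulse is $\varphi=\Gamma(1)|1\rangle$. Hence

$$
p_1\to\mathcal J_1(2)^2=0.3326\ldots,\qquad p_3\to9\,\mathcal J_3(2)^2=0.1496\ldots
$$

For large $L$ we thus have $p_1p_3>0.049$ and $|M_{13}|^2>0.115\,t^2$. Equation (S10) gives $1-\kappa_{13}>0.59$ for all $N\ge2$. Keeping the terms $(1,3)$ and $(3,1)$ in Eq. (10),

$$
\mathbb EF\ge8\times0.115\times(0.45L)^2\times0.049\times0.59\,N^2>\frac{N^2L^2}{200}.
$$

This exceeds $F_{\rm HL}/200$. ∎

### D. Proof of Theorem 2(iii)

In terms of the reduced density matrices,

$$
\frac F4=N(N-1)\,\mathrm{tr}[\rho_2\,M\otimes M]+N\,\mathrm{tr}[\rho_1M^2]-N^2\big(\mathrm{tr}[\rho_1M]\big)^2. \tag{S12}
$$

Each $\Phi_\mu=1+\sum_jp_j(e^{2\pi iU_j\mu_j}-1)$ has at most four nonzero terms in the sum. Equations (S9) and (S12) therefore evaluate $F$ in $\mathcal O(L^4)$ operations.

Shift $M$ so that $\|M\|=D/2$. Changing the two matrices by $\delta\rho_1$ and $\delta\rho_2$, with $\rho_1$ remaining a state, then changes $F/F_{\rm HL}$ by at most $3\|\delta\rho_1\|_1+\|\delta\rho_2\|_1$.

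The entries with $\mu=0$ are not random. Let $F_0$ be the value of Eq. (S12) when all other entries are set to zero. The trace norm of a matrix is at most the sum of the moduli of its entries, so it suffices to bound the entries with $\mu\ne0$. We may assume $N\ge3$, since $N=2$ is covered by taking $C\ge1$.

For such an entry, pick a site $j$ with $\mu_j\ne0$ and put $n=N-r$. The probability $\mathbb E|\Phi_\mu|^{2n}$ is at most the largest point probability of a binomial distribution with parameters $(n,p_j)$. This is $\mathcal O([np_j(1-p_j)]^{-1/2})$.

In both sequences all $p_j\le0.7$. For sequence B this holds at large $L$ because $p_1\to0.3326\ldots$. By Cauchy-Schwarz,

$$
\mathbb E|\Phi_\mu|^{n}=\mathcal O\big(N^{-1/4}|\varphi_j|^{-1/2}\big).
$$

The site $j$ is one of $j_1,\ldots,j_{2r}$, and the entry vanishes if $\varphi_j=0$. Its mean modulus is therefore $\mathcal O\big(N^{-1/4}|\varphi_{j_1}\cdots\varphi_{j_{2r}}|^{1/2}\big)$.

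Finally, $\sum_j|\varphi_j|^{1/2}$ is bounded independently of $L$. For sequence A the sum has two terms. For sequence B, the power series of $e^{-ih}$ gives $|\varphi_j|\le e^2\,2^{j-1}/(j-1)!$.

Summing over entries gives $\mathbb E|F-F_0|=\mathcal O(N^{-1/4})F_{\rm HL}$. The claim follows from $\mathbb E|F-\mathbb EF|\le2\,\mathbb E|F-F_0|$. ∎
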